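\documentclass{amsart}
\usepackage{amssymb, mathrsfs, enumerate, hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gp}{^{\mathrm{gp}}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\infroot}[1]{\sqrt[\infty]{#1}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

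\title[Roots of high order]{Roots of high order and the reconstruction\\of logarithmic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Talpo and Vistoli proved that passing to the infinite root stack gives an equivalence between fine saturated logarithmic schemes and abstract infinite root stacks. We give a short proof of their theorem, in the same generality and with the same explicit quasi-inverse. It rests on a statement about a single root: if a line bundle with section on the infinite root stack is nonzero on a geometric fiber, then near that fiber each of its roots of large order is tautological, in exactly one way.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsubsection*{Logarithmic structures and their roots}
Following Borne and Vistoli \cite{BV}, a fine saturated logarithmic structure \cite{Kato} on a scheme $X$ can be viewed as a family $L(a)$ of line bundles with section, indexed additively by a sheaf of monoids $A$. We call a line bundle with section a \emph{divisor}. The infinite root stack $\infroot{X}\to X$ is the universal stack on which this family extends to fractional indices, so it carries tautological divisors $\tL(a/n)$. It was introduced by Talpo and Vistoli in \cite{TV}, a paper that builds on the thesis \cite{Talpo}. It has since been applied, for instance, to derived categories \cite{SST}, to topological cyclic homology \cite{BLMP} and to logarithmic torsors \cite{Mehidi}.

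\subsubsection*{The reconstruction theorem}
The central result of \cite{TV} says that no information is lost in this construction. The functor $X\mapsto\infroot{X}$ is an equivalence from fine saturated logarithmic schemes to a category of abstract infinite root stacks. The sheaf $A$ is recovered as the sheaf of \emph{infinite roots}, which are the compatible systems of roots of a divisor from $X$ that are eventually nonzero on each fiber \cite[Theorems 5.22 and 5.24]{TV}. In particular, logarithmic schemes with equivalent infinite root stacks are isomorphic.

We give a simpler proof of these statements (Theorems \ref{thm:fixed-base} and \ref{thm:global}, Corollary~\ref{cor:isomorphisms}), with no restriction on the underlying schemes. We do not revisit the results of \cite{TV} on the Kummer-flat topos and on parabolic sheaves.

\subsubsection*{Roots of high order}
Given a chart with monoid $P$, the infinite root stack is described by a graded algebra spanned by monomials $z^{q}$, with $q$ in the cone $P_{\QQ}$. This cone is cut out by integral linear forms. If they are all less than $1$ at $q$, then $z^{q}$ is a basis of its graded piece, over any base ring (Lemma~\ref{lem:rounding}). Now a root of large order of a divisor that is nonzero on a fiber must involve such a monomial. Hence it is a unit times that monomial, on a whole neighborhood of the fiber (Lemma~\ref{lem:key}).

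The rest is formal. A functor $f$ between two infinite root stacks over the same scheme amounts to the family of divisors $f^{*}\tL(a)$. If $f$ preserves infinite roots, then a high root of $f^{*}\tL(a)$ has a unique exponent, and multiplying it by the order of the root defines the image of $a$. This proves full faithfulness, and essential surjectivity follows by \'etale descent.

\subsubsection*{The connection with earlier work}
We know of no proof other than that of Talpo and Vistoli, which starts by constructing the quasi-inverse. It classifies infinite roots over an algebraically closed field through a theory of ``infinite quotients'' in $P\gp\otimes\widehat{\ZZ}$ \cite[\S\S5.1--5.2]{TV}. It passes from fibers to families by means of finite presentation and base change for direct images, and of base change for the sheaf of infinite roots \cite[Proposition~4.16, Lemma~5.17, Remark~5.3]{TV}. It also builds a functor from an abstract infinite root stack to the root stack of its sheaf of infinite roots \cite[Theorem~5.9]{TV}. None of these steps is needed here. The reason is that we handle one root at a time, directly over the base ring, and never need a neighborhood that works for infinitely many roots at once.

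No result of \cite{TV} is assumed, but several ingredients come from there. These are the definitions, the local model and its proof (Lemma~\ref{lem:model}), the description of line bundles on a fiber \cite[Lemma~5.15]{TV}, and the idea of expanding a power and bounding exponents by an additive function \cite[Proposition~5.13, Lemma~5.18]{TV}. The rounding in Lemma~\ref{lem:rounding}, which replaces the fiberwise statement \cite[Lemma~5.10]{TV}, is familiar from the theory of conic divisorial ideals \cite{BG,Bruns}. The fibered product in \S\ref{sec:proof} is modeled on the one in the proof of \cite[Theorem~3.6]{BV}. Our contribution is Lemma~\ref{lem:key} and the deduction of the theorem from it through Proposition~\ref{prop:lifting}.

\subsection*{Description of content}
Section~\ref{sec:preliminaries} fixes the terminology and states the three standard facts about logarithmic structures that we quote. Section~\ref{sec:divisors} recalls infinite root stacks and describes divisors on them in a chart. The reconstruction theorem is proved in Section~\ref{sec:reconstruction}.

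\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notations and conventions}
Monoids are commutative. Fine saturated monoids are taken to be torsion-free, as the sharp ones always are. For such a monoid $P$ the group $P\gp$ is a lattice, $P_{\QQ}=\bigcup_{n}\frac1nP$ is a rational polyhedral cone in $P\gp_{\QQ}=P\gp\otimes\QQ$, and $P_{\QQ}\cap P\gp=P$. A sheaf of monoids is \emph{uniquely divisible} if multiplication by each positive integer is an automorphism.

Sheaves on a scheme $X$ live on its small \'etale site. If $x$ is a geometric point, \emph{near $x$} means on some \'etale neighborhood of $x$. A \emph{stack over $X$} is a category fibered in groupoids over affine $X$-schemes that satisfies \'etale descent. Its projection to $X$ is always called $\pi$, and base change is indicated by a subscript.

A \emph{divisor} on a scheme or stack $\cS$ is an invertible sheaf with a global section, possibly zero. Divisors form a symmetric monoidal groupoid $\Div(\cS)$ under tensor product. For a stack $\cS$ over $X$ we write $\Div_{\cS/X}$ for the stack $U\mapsto\Div(\cS_{U})$ on the small \'etale site of $X$, and we set $\Div_{X}=\Div_{X/X}$. A divisor is \emph{nonzero over $x$} if the restriction of its section to the fiber $\cS_{x}$ is not zero; this restriction may well be nilpotent.

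Functors defined on a monoid or on a sheaf of monoids, and isomorphisms between them, are always understood to be symmetric monoidal.

\subsection{Deligne--Faltings structures and charts}
The \emph{kernel} of a functor $L\colon A\to\Div_{X}$ on a sheaf of monoids consists of the sections $a$ with $L(a)\simeq(\cO,1)$. The pair $(A,L)$ is a \emph{Deligne--Faltings structure} if the kernel is trivial. A morphism $(A,L)\to(B,M)$ consists of a homomorphism $\phi\colon A\to B$ and an isomorphism $\Phi\colon L\simeq M\circ\phi$. We use the following facts.

\begin{enumerate}[\upshape (F1)]
\item Deligne--Faltings structures are equivalent to quasi-integral logarithmic structures, $A$ being the characteristic sheaf, and the fine saturated objects on the two sides correspond \cite[Theorem~3.6, Proposition~3.28]{BV}. In particular, fine saturated Deligne--Faltings structures can be pulled back along morphisms of schemes and glued along \'etale coverings.

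\item A functor $Q\to\Div_{X}$ with kernel $K$ factors through the quotient sheaf $Q/K$, uniquely up to a unique isomorphism, and the result is a Deligne--Faltings structure \cite[Proposition~3.3]{BV}.
\end{enumerate}

Let $U=\spec R$, let $P$ be a fine saturated monoid, and let $\beta\colon P\to(R,\cdot)$ be a homomorphism. Applied to the functor $p\mapsto(\cO,\beta(p))$ on the constant sheaf $P_{U}$, (F2) gives a fine saturated structure $(A,L)$ on $U$. We call $\beta$ a \emph{chart} for it. Charts pull back to charts. A chart is \emph{centered} at a geometric point $x$ if $P\to A_{x}$ is an isomorphism; then $P$ is sharp, and $\beta(p)$ vanishes at $x$ for all $p\neq0$.

\begin{enumerate}[\upshape (F1)]
\setcounter{enumi}{2}
\item A fine saturated structure has, near each geometric point $x$, a chart centered at $x$ \cite[Proposition~2.1]{Olsson}.
\end{enumerate}

From now on all Deligne--Faltings structures are fine and saturated. A fine saturated logarithmic scheme is a triple $(X,A,L)$. A morphism $(Y,B,M)\to(X,A,L)$ is a morphism of schemes $g\colon Y\to X$ together with a morphism $g^{*}(A,L)\to(B,M)$.

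\section{Divisors on infinite root stacks}\label{sec:divisors}

Let $(A,L)$ be a Deligne--Faltings structure on $X$. The sheaf $A_{\QQ}=\varinjlim_{n}\frac1nA$ is uniquely divisible and contains $A$. An object of the \emph{infinite root stack} $\cR=\infroot{(A,L)}$ over $t\colon T\to X$ is a functor $N\colon t^{*}A_{\QQ}\to\Div_{T}$ with an isomorphism $t^{*}L\simeq N|_{t^{*}A}$. By its definition, $\cR$ is a stack over $X$ whose formation commutes with base change.

By adjunction, $N$ is the same as a functor $A_{\QQ}\to\Div_{T/X}$. Letting $T$ run through the objects of a stack $\cS$ over $X$, we see that the groupoid of functors $f\colon\cS\to\cR$ over $X$ is equivalent to the groupoid of pairs
\begin{equation}\label{eq:universal}
\bigl(F\colon A_{\QQ}\to\Div_{\cS/X},\ \ \alpha\colon\pi^{*}L\simeq F|_{A}\bigr).
\end{equation}
The identity of $\cR$ gives the \emph{tautological} functor $\tL\colon A_{\QQ}\to\Div_{\cR/X}$, whose restriction to $A$ we identify with $\pi^{*}L$. For a general $f$ we have $F=f^{*}\tL$. A morphism $(\phi,\Phi)\colon(A,L)\to(B,M)$ induces the functor
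\[
\infroot{(\phi,\Phi)}\colon\infroot{(B,M)}\longrightarrow\infroot{(A,L)}
\]
that corresponds to the pair $(\tM\circ\phi_{\QQ},\pi^{*}\Phi)$.

\subsection{Local models}
Fix a chart $\beta\colon P\to R$ on an affine scheme $U=\spec R$ \'etale over $X$, and put
\[
C=R\otimes_{\ZZ[P]}\ZZ[P_{\QQ}],\qquad\Gamma=P\gp_{\QQ}/P\gp .
\]
We write $z^{q}\in C$ for the monomial with exponent $q\in P_{\QQ}$, and we also write $q$ for the images of $q$ in $\Gamma$ and in $A_{\QQ}(U)$. The algebra $C$ is integral over $R$. It is graded by $\Gamma$, so the diagonalizable group scheme $G$ with character group $\Gamma$ acts on $\spec C$. For $\lambda\in\Gamma$, let $C(\lambda)$ be the graded module with $C(\lambda)_{\mu}=C_{\lambda+\mu}$.

The next lemma is \cite[Corollary~3.13]{TV}. For completeness we include the argument, which Talpo and Vistoli credit to their referee.

\begin{lemma}\label{lem:model}
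The stack $\cR_{U}$ is the fpqc quotient $[\spec C/G]$. Thus a divisor on $\cR_{U}$ is a graded invertible $C$-module with an element of degree $0$. In these terms $\tL(q)=(C(q),z^{q})$ for $q\in P_{\QQ}$.
\end{lemma}

\begin{proof}
Given $t\colon T\to U$, write $t^{*}A=P_{T}/K$ as in (F2), so that $t^{*}A_{\QQ}=(P_{\QQ})_{T}/K_{\QQ}$. A section vanishes nowhere if and only if a positive power of it does. Hence every extension of $p\mapsto(\cO_{T},\beta(p))$ to a functor $N\colon P_{\QQ}\to\Div(T)$ has kernel sheaf $K_{\QQ}$. By (F2), $\cR_{U}(T)$ is the groupoid of these extensions; in particular $\cR_{U}$ satisfies fpqc descent.

Let $N_{q}$ be the invertible sheaf underlying $N(q)$. Call \emph{frame} a multiplicative family of trivializations $e_{q}$ of the $N_{q}$ that extends the given one on $P$. A framed extension is a homomorphism $P_{\QQ}\to\cO(T)$ extending $\beta$, that is, a $U$-morphism $T\to\spec C$. Two frames differ by a unique element of $\Hom(\Gamma,\cO(T)^{\times})=G(T)$. To find a frame, extend $q\mapsto N_{q}$ to the group $P\gp_{\QQ}$, and for each $v$ in a basis of $P\gp$ extract successive roots of $e_{v}$ in the sheaves $N_{v/n!}$. Each step requires a finite faithfully flat cover, so frames exist fpqc locally. Therefore $\spec C\to\cR_{U}$ is a $G$-torsor. The pullback of $\tL(q)$ has the basis $e_{q}$, of degree $-q$, and the section $z^{q}e_{q}$.
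\end{proof}

Choose homomorphisms $\ell_{1},\dots,\ell_{r}\colon P\gp\to\ZZ$ whose linear extensions define the cone $P_{\QQ}$ by the inequalities $\ell_{i}\geq0$, and set $h=\ell_{1}+\dots+\ell_{r}$.

\begin{lemma}\label{lem:rounding}
If $q\in P_{\QQ}$ and $h(q)<1$, then $C_{q}$ is a free $R$-module with basis $z^{q}$.
\end{lemma}

\begin{proof}
We have $0\leq\ell_{i}(q)<1$ for all $i$. If $v\in P\gp$, then $\ell_{i}(v)$ is an integer, so $\ell_{i}(q+v)\geq0$ if and only if $\ell_{i}(v)\geq0$. Hence $P_{\QQ}\cap(q+P\gp)=q+P$. This says that the piece of degree $q$ of $\ZZ[P_{\QQ}]$ is free over $\ZZ[P]$ with basis $z^{q}$. Now tensor with $R$.
\end{proof}

\begin{corollary}\label{cor:small}\hfil
\begin{enumeratea}
\item We have $C_{0}=R$, and $\pi^{*}\colon\Div_{X}\to\Div_{\cR/X}$ is fully faithful.
\item If $q\in P_{\QQ}$ and $h(q)<1$, then $\tL(q)$ is nonzero over every geometric point of $U$, and has no nontrivial automorphism over any \'etale $V\to U$.
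\item If $a\in(A_{\QQ})_{x}$, then $\tL(a/n)$ is nonzero over $x$ for all large $n$.
\end{enumeratea}
\end{corollary}

\begin{proof}
Taking $q=0$ gives $C_{0}=R$. So the isomorphisms $(\cO,s)\simeq(\cO,s')$ with $s,s'\in R$ are the same on $U$ and on $\cR_{U}$. This proves (a), which is a local statement. For (b), note that $z^{q}$ remains a basis of $C_{q}$ after any change of the ring $R$, and that an automorphism of $\tL(q)$ is a unit $u\in C_{0}$ with $uz^{q}=z^{q}$. For (c), use a chart centered at $x$ and take $n>h(a)$.
\end{proof}

Suppose now that the chart is centered at $x\colon\spec k\to U$. We denote by a bar the reduction to
\[
\overline{C}=C\otimes_{R}k=k[P_{\QQ}]/(z^{p}\mid p\in P,\ p\neq0).
\]
This is a quotient by a proper monomial ideal, so the monomials outside that ideal give a $k$-basis of $\overline{C}$. Every $z^{q}$ with $q\neq0$ is nilpotent in $\overline{C}$, so $\spec\overline{C}$ has exactly one point.

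\begin{lemma}\label{lem:local-form}
Let the chart be centered at $x$.
\begin{enumeratea}
\item Near $x$, any divisor on $\cR_{U}$ is isomorphic to $(C(\lambda),s)$ for some $\lambda\in\Gamma$ and $s\in C_{\lambda}$.
\item If $(C(\lambda),s)\simeq(C(\mu),s')$, then $\lambda=\mu$ and $s'\in R^{\times}s$.
\end{enumeratea}
\end{lemma}

\begin{proof}
(a) A graded invertible module is generated by its homogeneous elements, so one of them, say $e$, generates it at the point of $\spec\overline{C}$. Since $C$ is integral over $R$, the zero locus of $e$ has closed image in $U$. This image misses $x$, and over its complement $e$ is a basis.

(b) The isomorphism is multiplication by a homogeneous unit of degree $\mu-\lambda$. Elements of nonzero degree are nilpotent in $\overline{C}$, so this unit and its inverse lie in $C_{0}=R$.
\end{proof}

\subsection{The category of infinite root stacks}
We recall the terms in which the theorem is stated \cite[Definitions 3.14, 5.1 and 5.20]{TV}.

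\begin{definition}
An \emph{infinite root stack over $X$} is a stack $\cR$ over $X$ which, \'etale locally on $X$, is equivalent to the quotient $[\spec C/G]$ attached to some $\beta\colon P\to R$.
\end{definition}

By Lemma~\ref{lem:model}, this means that $\cR$ is locally of the form $\infroot{(A,L)}$.

\begin{definition}
An \emph{infinite root} on such a stack $\cR$ consists of divisors $\Lambda_{n}$ on $\cR$ for $n\geq1$, with a transitive system of isomorphisms $\Lambda_{n}^{\otimes(n/m)}\simeq\Lambda_{m}$ for $m\mid n$, such that:
\begin{enumeratea}
\item $\Lambda_{1}$ is isomorphic to the pullback of a divisor on $X$, called the \emph{base};
\item for each geometric point $x$ of $X$, the divisor $\Lambda_{n}$ is nonzero over $x$ for all sufficiently divisible $n$.
\end{enumeratea}
\end{definition}

The base is well defined by Corollary~\ref{cor:small}(a). In (b) it suffices to find one $n$ for each $x$, because a root of a nonzero section is nonzero.

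\begin{definition}
A functor $f\colon\cS\to\cR$ between infinite root stacks over $X$ \emph{preserves infinite roots} if, for each geometric point $x$, every infinite root on $\cR_{x}$ pulls back to an infinite root on $\cS_{x}$. A \emph{morphism of infinite root stacks over $X$} is an isomorphism class of such functors.

The \emph{category of infinite root stacks} has as objects the pairs $(X,\cR)$. An arrow $(Y,\cS)\to(X,\cR)$ is a morphism of schemes $Y\to X$ together with a morphism $\cS\to\cR_{Y}$ of infinite root stacks over $Y$.
\end{definition}

\section{Logarithmic structures from roots of high order}\label{sec:reconstruction}

Let $\cR=\infroot{(A,L)}$. We first state the proposition on which everything depends. It is proved in \S\ref{sec:proof}, after the lemma on single roots in \S\ref{sec:rigid}.

\begin{definition}
Let $Q$ be a uniquely divisible sheaf of monoids on $X$. A functor $F\colon Q\to\Div_{\cR/X}$ is \emph{nondegenerate} if for each geometric point $x$ and each $q\in Q_{x}$ there is an $m\geq1$ such that $F(q/m)$ is nonzero over $x$.
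\end{definition}

By Corollary~\ref{cor:small}(c), the functor $\tL\circ\psi$ is nondegenerate for every homomorphism $\psi\colon Q\to A_{\QQ}$. There are no other examples.

\begin{proposition}\label{prop:lifting}
Let $F\colon Q\to\Div_{\cR/X}$ be nondegenerate. There is exactly one pair $(\psi,\theta)$ consisting of a homomorphism $\psi\colon Q\to A_{\QQ}$ and an isomorphism $\theta\colon F\simeq\tL\circ\psi$. If $q\in Q(U)$ and $F(q)$ is isomorphic to the pullback of a divisor on $U$, then $\psi(q)\in A(U)$.
\end{proposition}

Each $a\in A(U)$ defines an infinite root $\rho(a)=(\tL(a/n))_{n}$ on $\cR_{U}$, with base $L(a)$.

\begin{corollary}\label{cor:roots}
Every infinite root on $\cR_{U}$ is isomorphic to $\rho(a)$ for a unique $a\in A(U)$, by a unique isomorphism.
\end{corollary}

\begin{proof}
A functor on $\frac1n\NN$ amounts to a single divisor, and $\QQ_{\geq0}=\bigcup_{n}\frac1n\NN$. So the rule $\Lambda_{n}=F(1/n)$ identifies infinite roots with the nondegenerate functors $F$ on the constant sheaf $\QQ_{\geq0}$ on $U$ for which $F(1)$ is a pullback. A homomorphism $\psi$ from this sheaf to $A_{\QQ}$ amounts to the section $a=\psi(1)$. Now apply Proposition~\ref{prop:lifting}.
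\end{proof}

\subsection{Rigid divisors}\label{sec:rigid}

\begin{definition}
Let $\Lambda$ be a divisor on $\cR_{U}$. A \emph{label} of $\Lambda$ over an \'etale $V\to U$ is a section $a\in A_{\QQ}(V)$ together with an isomorphism $\Lambda|_{V}\simeq\tL(a)$. We say that $\Lambda$ is \emph{rigid} if it has exactly one label over every such $V$.
\end{definition}

\begin{lemma}\label{lem:key}
Let $\Lambda$ be a divisor that is defined near $x$ and nonzero over $x$. If $n$ is large enough, then every divisor $\Lambda'$ with $\Lambda'^{\otimes n}\simeq\Lambda$ near $x$ is rigid near $x$.
\end{lemma}

The neighborhood is allowed to depend on $n$ and on $\Lambda'$.

\begin{proof}
Take a chart centered at $x$, and write $\Lambda\simeq(C(\lambda),s)$ by Lemma~\ref{lem:local-form}. Choose a basis monomial $z^{q}$ that occurs in $\bar{s}\neq0$. We show that any $n>h(q)$ works.

By Lemma~\ref{lem:local-form} again, after shrinking $U$ we have $\Lambda'\simeq(C(\mu),w)$ with $w^{n}\in R^{\times}s$. So $z^{q}$ occurs in $\bar{w}^{n}$. Expanding this power, we get $q=q_{1}+\dots+q_{n}$, where each $z^{q_{i}}$ occurs in $\bar{w}$. One of the summands, say $q_{1}$, satisfies $h(q_{1})\leq h(q)/n<1$. Its class in $\Gamma$ is $\mu$, so Lemma~\ref{lem:rounding} gives
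\[
w=cz^{q_{1}},\qquad c\in R .
\]
Since $\bar{w}\neq0$, the function $c$ does not vanish at $x$. After inverting it we have $\Lambda'\simeq\tL(q_{1})$, so $\Lambda'$ has a label over $U$.

By Corollary~\ref{cor:small}(b), $\Lambda'$ is nonzero over every geometric point of $U$, and has no nontrivial automorphism over any $V$. It remains to see that $\tL(a)\simeq\Lambda'|_{V}\simeq\tL(a')$ implies $a=a'$. Let $y$ be a geometric point of $V$, and pass to a chart centered at $y$. In the fiber over $y$ the monomials $z^{a_{y}}$ and $z^{a'_{y}}$ are nonzero, and they are proportional by Lemma~\ref{lem:local-form}(b). Hence $a_{y}=a'_{y}$.
\end{proof}

\begin{example}
It is necessary to take a root. For $P=\langle(2,0),(1,1),(0,2)\rangle$ the element $z^{(1,0)}+z^{(0,1)}$ of $\overline{C}$ is homogeneous, and defines a nonzero divisor on the fiber that has no label. The nonvanishing is necessary too. For $P=\NN$ the divisor $(\cO,0)$ on the fiber is its own $n$-th root for all $n$, and is isomorphic to $\tL(a)$ for every integer $a\geq1$.
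\end{example}

\subsection{Proof of Proposition~\ref{prop:lifting}}\label{sec:proof}
Consider the fibered product
\[
E=Q\times_{\Div_{\cR/X}}A_{\QQ},
\]
whose sections are sections $q$ of $Q$ together with a label of $F(q)$. It is a sheaf of monoids under tensor product. The pairs $(\psi,\theta)$ are exactly the homomorphisms $\sigma\colon Q\to E$ that split the projection $E\to Q$. Wherever $F(q)$ is rigid, $q$ has a unique lift to $E$, which we call $e(q)$.

Let $q\in Q(U)$, and let $x$ be a geometric point of $U$. Choose $m$ such that $F(q/m)$ is nonzero over $x$, and apply Lemma~\ref{lem:key} to this divisor. We find that $F(q/n)$ is rigid near $x$ for each sufficiently divisible $n$. Any splitting must then satisfy
\begin{equation}\label{eq:splitting}
\sigma(q)=n\,e(q/n)
\end{equation}
near $x$. This proves uniqueness.

For existence we use \eqref{eq:splitting} as a local definition. Suppose that $F(q/n)$ and $F(q/n')$ are both rigid near a geometric point $y$. Choose a common multiple $d$ of $n$ and $n'$ such that $F(q/d)$ is also rigid near $y$. Then $(d/n)\,e(q/d)$ is a lift of $q/n$, so it equals $e(q/n)$; the same holds for $n'$. Therefore
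\[
n\,e(q/n)=d\,e(q/d)=n'\,e(q/n')
\]
near $y$. So the local definitions glue to a lift $\sigma(q)\in E(U)$ of $q$, compatibly with restriction.

To check additivity near $x$, take an $n$ that works for $q$, $q'$ and $q+q'$. Then $e(q/n)+e(q'/n)$ is a lift of $(q+q')/n$, so it equals $e((q+q')/n)$, and we multiply by $n$. Likewise $\sigma(0)=0$, because $0$ is a lift of $0$.

Finally, suppose that $F(q)\simeq\tL(\psi(q))$ is a pullback from $U$. In a chart centered at $x$ it has, near $x$, the form $(C(0),s)$. By Lemma~\ref{lem:local-form}(b) the class of $\psi(q)_{x}$ in $\Gamma$ is zero, so $\psi(q)_{x}\in P_{\QQ}\cap P\gp=A_{x}$. \qed

\subsection{The equivalence of categories}

\begin{proposition}\label{prop:morphisms}
Let $(A,L)$ and $(B,M)$ be Deligne--Faltings structures on $X$, and let $f\colon\infroot{(B,M)}\to\infroot{(A,L)}$ be a functor over $X$. The following are equivalent.
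\begin{enumeratea}
\item $f$ preserves infinite roots.
\item $f^{*}\tL$ is nondegenerate.
\item There are a morphism $(\phi,\Phi)\colon(A,L)\to(B,M)$ and an isomorphism $f\simeq\infroot{(\phi,\Phi)}$.
\end{enumeratea}
Moreover, both the morphism and the isomorphism in \textup{(c)} are unique.
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Every element of $(A_{\QQ})_{x}$ has a positive multiple $a\in A_{x}$. Apply the hypothesis to the infinite root $\rho(a)$ on the fiber over $x$.

(b)$\Rightarrow$(c). Let $(F,\alpha)$ be the pair \eqref{eq:universal} attached to $f$. The data in (c) consist of $\phi$, $\Phi$ and an isomorphism $\theta\colon F\simeq\tM\circ\phi_{\QQ}$ such that
\begin{equation}\label{eq:Phi}
\theta|_{A}\circ\alpha=\pi^{*}\Phi .
\end{equation}
Proposition~\ref{prop:lifting}, applied on $\infroot{(B,M)}$ with $Q=A_{\QQ}$, gives a unique pair $\psi\colon A_{\QQ}\to B_{\QQ}$, $\theta\colon F\simeq\tM\circ\psi$. Since $F|_{A}\simeq\pi^{*}L$, it also gives $\psi(A)\subseteq B$. So $\psi=\phi_{\QQ}$ for a unique $\phi\colon A\to B$. By Corollary~\ref{cor:small}(a) there is then a unique $\Phi$ satisfying \eqref{eq:Phi}. This proves (c) together with the uniqueness.

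(c)$\Rightarrow$(a). By Corollary~\ref{cor:roots}, applied over the geometric point $x$, every infinite root on the fiber of $\infroot{(A,L)}$ is isomorphic to some $\rho(a)$. Its pullback is isomorphic to the infinite root $\rho(\phi(a))$.
\end{proof}

\begin{theorem}[Talpo--Vistoli]\label{thm:fixed-base}
For any scheme $X$, the functor $(A,L)\mapsto\infroot{(A,L)}$ is an anti-equivalence from fine saturated Deligne--Faltings structures on $X$ to infinite root stacks over $X$. A quasi-inverse sends $\cR$ to the sheaf of isomorphism classes of its infinite roots, with the functor that takes an infinite root to its base.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:morphisms} the functor is well defined and fully faithful. The same proposition shows that the identity functor of $\infroot{(A,L)}$ has no nontrivial automorphism. Hence neither has any equivalence with this source.

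Let $\cR$ be an infinite root stack over $X$. Choose an \'etale covering $\{U_{i}\to X\}$ and equivalences $f_{i}\colon\infroot{(A_{i},L_{i})}\to\cR_{U_{i}}$. Equivalences preserve infinite roots. So, by full faithfulness, over $U_{i}\times_{X}U_{j}$ the equivalence $f_{j}^{-1}f_{i}$ is induced by a unique isomorphism $(A_{j},L_{j})\simeq(A_{i},L_{i})$. By uniqueness these isomorphisms satisfy the cocycle condition, and by (F1) the $(A_{i},L_{i})$ glue to a structure $(A,L)$ on $X$.

The $f_{i}$ are now equivalences $\infroot{(A,L)}_{U_{i}}\to\cR_{U_{i}}$ that are isomorphic on double overlaps. These isomorphisms are compatible on triple overlaps, because the equivalences have no nontrivial automorphisms. Since both sides are stacks, the $f_{i}$ glue to an equivalence $\infroot{(A,L)}\simeq\cR$.

For the last assertion we may therefore assume that $\cR=\infroot{(A,L)}$. By Corollary~\ref{cor:roots}, $\rho$ is an equivalence from $A$ to the stack of infinite roots. It turns sums into tensor products, $L$ into the base, and a morphism $(\phi,\Phi)$ into pullback along $\infroot{(\phi,\Phi)}$.
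\end{proof}

\begin{theorem}[Talpo--Vistoli]\label{thm:global}
The functor $(X,A,L)\mapsto\bigl(X,\infroot{(A,L)}\bigr)$ is an equivalence from the category of fine saturated logarithmic schemes to the category of infinite root stacks.
\end{theorem}

\begin{proof}
It is essentially surjective by Theorem~\ref{thm:fixed-base}. For a morphism of schemes $g\colon Y\to X$ we have $\infroot{(A,L)}_{Y}=\infroot{g^{*}(A,L)}$. So Theorem~\ref{thm:fixed-base}, applied to $Y$, gives a bijection between the arrows lying over $g$ in the two categories.
\end{proof}

\begin{corollary}\label{cor:isomorphisms}
Let $(X,A,L)$ and $(Y,B,M)$ be fine saturated logarithmic schemes. Every equivalence $\infroot{(B,M)}\simeq\infroot{(A,L)}$ of categories fibered over affine schemes is induced by a unique isomorphism of logarithmic schemes.
\end{corollary}

\begin{proof}
It suffices to show that any morphism from $\cR=\infroot{(A,L)}$ to a scheme $Z$ factors uniquely through $X$. For then the equivalence lies over a unique isomorphism $Y\simeq X$, and Theorem~\ref{thm:global} applies.

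In a chart, $R\subseteq C$ is an integral extension. So $\spec C\to U$ is surjective on points and injective on functions, which gives uniqueness. Existence can therefore be checked near a geometric point $x$, in a chart centered at $x$. Choose an affine open $Z'\subseteq Z$ containing the image of the point $\spec\overline{C}$. As $\spec C\to U$ is closed, after shrinking $U$ all of $\spec C$ maps to $Z'$. This map is $G$-invariant, so $\cO(Z')\to C$ takes values in $C_{0}=R$.
\end{proof}

We end with the complement to the theorem that Talpo and Vistoli use in their comparison with the Kummer-flat topos \cite[Lemma~5.26]{TV}.

\begin{corollary}
Let $(\phi,\Phi)\colon(A,L)\to(B,M)$ and $(\psi,\Psi)\colon(A,L)\to(A',L')$ be morphisms of Deligne--Faltings structures on $X$. Assume that $\psi$ is Kummer, that is, that $\psi_{\QQ}$ is an isomorphism. Then every functor $f\colon\infroot{(B,M)}\to\infroot{(A',L')}$ over $\infroot{(A,L)}$ preserves infinite roots.
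\end{corollary}

\begin{proof}
The functor $f^{*}\widetilde{L'}\simeq\tM\circ\phi_{\QQ}\circ\psi_{\QQ}^{-1}$ is nondegenerate, so Proposition~\ref{prop:morphisms} applies.
\end{proof}

\end{document}
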